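\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\lf}{lf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wid}{wid}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Polytopes with rational barycentric coordinates of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of a polytope is the least denominator degree of its rational generalized barycentric coordinates. Baumbach and Winter showed that degree zero characterizes products of simplices. We extend their theorem to all degrees. A polytope of degree $k$ becomes a product of simplices and rays once $k$ facets are deleted. It is also a bundle over a product of simplices whose fiber has only $O(k^2)$ more facets than dimensions. The first bound is sharp and the second has the optimal order. We prove the conjectured lower bound $m-2d$ on the degree of a $d$-polytope with $m$ facets, determine the equality cases, and classify the polytopes of degree one. Finally, we show that the Wachspress adjoint has degree at most $2k$.
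\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a convex $d$-dimensional polytope with $m$ facets. Most points of $P$ can be averaged from the vertices in several ways. \emph{Generalized barycentric coordinates} (GBCs) select one way for each point. They are functions $\alpha_v$ on $P$, indexed by the vertices, with
\[
\alpha_v(x)\ge0,\qquad \sum_v\alpha_v(x)=1,\qquad \sum_v\alpha_v(x)\,v=x .
\]
They are \emph{rational} if $\alpha_v=p_v/q$ for polynomials $p_v$ and a common denominator $q$ that has no zero in the interior of $P$. The standard example is given by the Wachspress coordinates \cite{Wa,War}, whose denominator is the \emph{adjoint} $\adj_P$. Following Baumbach and Winter \cite{BW}, the \emph{degree} $\deg(P)$ is the least degree of a denominator of rational GBCs on $P$. Thus
\[
\deg(P)\le\deg(\adj_P)\le m-d-1 .
\]
All degrees are affine. The main result of \cite{BW} describes the case of polynomial coordinates.

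\begin{theorem}[{\cite[Theorem 1.2]{BW}}]\label{thm:BW}
We have $\deg(P)=0$ if and only if $P$ is affinely equivalent to a product of simplices.
\end{theorem}

For positive degree, \cite{BW} obtains restrictions on faces and vertex figures. In this paper we determine how far a polytope of degree $k$ can be from a product of simplices.

\subsection{Deleting facets}

Our first measure of this distance is the number of superfluous facets.

\begin{theorem}\label{thm:delete}
Let $\deg(P)=k$. Then one can delete $k$ of the facet inequalities of $P$ so that the remaining ones define a polyhedron affinely equivalent to
\[
\Delta_1\times\dots\times\Delta_\delta\times\RR^n_{\ge0},
\]
where $n\ge0$ and the $\Delta_j$ are $\delta=m-d-k$ simplices of positive dimension.
\end{theorem}

For $k=0$ boundedness forces $n=0$, and we recover Theorem~\ref{thm:BW}. For each $k$ there are polytopes for which fewer deletions do not suffice (Example~\ref{ex:sharp}). Since $\delta\le d$, we obtain the inequality in the next statement, which is \cite[Conjecture 4.1]{BW}.

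\begin{corollary}\label{cor:m2d}
Every polytope satisfies $\deg(P)\ge m-2d$, with equality if and only if $P$ is a zonotope.
\end{corollary}

The same statement for $\deg(\adj_P)$ is due to Baumbach, Freyer, Weigert and Winter \cite{BFWW}.

\subsection{Bundles over products of simplices}

Theorem~\ref{thm:delete} has no converse: by Theorem~\ref{thm:bundle} below, cutting one vertex off a high-dimensional cube produces large degree. A two-sided description requires a finer notion.

We call $P$ a \emph{bundle} over a polytope $B$ if some affine surjection $P\to B$ maps every face onto a face. The \emph{fiber} $Q$ is the preimage of a point in the relative interior of $B$. This is a variant of the bundles of simple polytopes in \cite{MT}; we allow the fiber to degenerate over the boundary. Write $m_Q$ for the number of facets of $Q$. Let $\fib(P)$ be the least value of $m_Q-\dim Q$ over all ways of writing $P$ as a bundle over a product of simplices. Base and fiber may be points, and a point has no facets. So $\fib(P)=0$ holds exactly for products of simplices.

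\begin{theorem}\label{thm:bundle}
If $\deg(P)=k$, then
\[
k\le\deg(\adj_P)\le\fib(P)\le 5k^2+4k .
\]
For every $k\ge3$ there is a polytope with $\deg(P)\le k$ and $\fib(P)\ge\lfloor k^2/4\rfloor$.
\end{theorem}

Hence a family of polytopes, of any dimensions, has bounded degree if and only if $\fib$ is bounded on it. This resembles the theorem of Nisan and Szegedy \cite{NS} that a Boolean function of bounded degree depends on boundedly many variables. In degree one we obtain a complete list.

\begin{theorem}\label{thm:one}
We have $\deg(P)\le1$ if and only if $P$ is affinely equivalent to one of the following, where $B$ is a product of simplices:
\begin{enumerate}
\item $\{(y,x)\in B\times\RR^n_{\ge0}\mid x_1+\dots+x_n\le\lambda(y)\}$, where $n\ge 0$ and $\lambda$ is an affine function that is positive on the interior of $B$;
\item $Q\times B$, where $Q$ has $\dim Q+2$ facets.
\end{enumerate}
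In both cases $\deg(\adj_P)\le1$.
\end{theorem}

\subsection{Wachspress coordinates}

Theorem~\ref{thm:BW} implies that the adjoint is constant if $\deg(P)=0$. In general it is not a denominator of least degree: \cite[Example A.2]{BW} has $\deg(\adj_P)=10$ and $\deg(P)\le9$. We show that it is never far off.

\begin{theorem}\label{thm:two}
Every polytope satisfies $\deg(\adj_P)\le2\deg(P)$. The factor $2$ cannot be replaced by any number below $3/2$.
\end{theorem}

We do not determine the best factor, nor the best constant in Theorem~\ref{thm:bundle}.

Section~\ref{sec:res} develops a residue calculus for arbitrary rational GBCs. Sections~\ref{sec:delete}, \ref{sec:bundle} and \ref{sec:adj} treat the three groups of results in turn. The examples that show sharpness are in Appendix~\ref{sec:ex}.

\section{Residues of rational GBCs}\label{sec:res}

Faces are non-empty unless stated otherwise, and $\dir f$ is the linear space parallel to $\aff f$. For a facet $F$ of a polytope $f$, let $\ell_F$ be the affine function on $\aff f$ that gives the distance from $\aff F$ and is non-negative on $f$. The letter $G$ is reserved for facets of $P$. We use that the numerators of rational GBCs satisfy
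\begin{equation}\label{eq:factor}
\ell_G\mid p_v\quad\text{whenever }v\notin G,
\end{equation}
see \cite[(2.3)]{BW}.

\subsection{Admissible functions}

A rational function $\omega$ on $\aff f$ is \emph{admissible on $f$} if it is a sum $\sum_v\rho_v$ of rational functions, indexed by the vertices of $f$, such that
\begin{itemize}
\item all poles of $\rho_v$ lie on hyperplanes that support $f$ and contain $v$;
\item $\sum_v\rho_v(x)(v-x)=0$.
\end{itemize}
The second condition says that
\begin{equation}\label{eq:prec}
L\,\omega=\sum_vL(v)\rho_v\quad\text{for every affine function }L.
\end{equation}
By \eqref{eq:factor}, rational GBCs $\{p_v/q\}$ yield the admissible function $q/\prod_G\ell_G$ on $P$.

The next lemma adapts \cite[Lemmas 2.7 and 2.13]{BW} to this class of functions, whose advantage is that it is closed under taking residues.

\begin{lemma}\label{lem:adm}
Let $\omega$ be admissible on $f$.
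\begin{enumerate}
\item The only poles of $\omega$ are simple poles on facet hyperplanes of $f$.
\item For each facet $F$, the \emph{residue} $\omega_F:=(\ell_F\omega)|_{\aff F}$ is admissible on $F$.
\item Let $\mathcal L$ be a finite list of non-zero affine functions that are non-negative on $f$, containing a defining function of each facet. If some members of $\mathcal L$ have no common zero in $f$, then the polynomial $N=\omega\prod_{\ell\in\mathcal L}\ell$ vanishes on their common zero set $E\subseteq\aff f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): let $H=\{\ell=0\}$ be a supporting hyperplane. If $L$ vanishes on $f\cap H$, then $L\omega$ has no pole along $H$ by \eqref{eq:prec}. Taking $L=\ell$ shows that the pole is at most simple. If $f\cap H$ is not a facet, we can choose $L$ not identically zero on $H$, so there is no pole.

Part (ii): use coordinates $(x',t)$ with $t=\ell_F$, and expand each $\rho_v$ as a Laurent series in $t$. Let $\rho'_v(x')$ be the coefficient of $t^{-1}$. It is zero for $v\notin F$. For $v\in F$, its poles lie on intersections of $\aff F$ with other polar hyperplanes of $\rho_v$, and these support $F$ at $v$. We have $\omega_F=\sum_v\rho'_v$. The $x'$-components of $\sum_v\rho_v(v-x)=0$ give the second condition.

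Part (iii): we use induction on $\dim f$. We may assume $E\ne\varnothing$. Then there is at least one chosen member $\ell_1$, and it is non-constant. If $\ell_1\mid N$, we are done. Otherwise, by (i), $\ell_1$ defines a facet $F$ and no other member of $\mathcal L$ is proportional to it. Then $N|_{\aff F}$ is a constant multiple of $\omega_F\prod_{\ell\ne\ell_1}\ell|_{\aff F}$. The induction hypothesis applies to $\omega_F$ and the restricted list.
\end{proof}

Iterating (ii) along a maximal chain of faces from $f$ down to a face $g$ gives an admissible function $\omega_g$ on $g$. It does not depend on the chain. Indeed, a ridge $R=F\cap F'$ lies in exactly two facet hyperplanes. So both routes to $R$ give $(\ell_F\ell_{F'}\omega)|_{\aff R}$ divided by the sine of the angle between $F$ and $F'$. Any two chains are connected by changes of one face at a time.

\subsection{Decay}

The degree of a rational function is the degree of its numerator minus that of its denominator. Its \emph{leading form} $\lf\omega$ is the quotient of their top homogeneous parts, a function on $\dir f$. The \emph{decay} of a function $\omega$ on $\aff f$ is
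\[
\delta(\omega):=-\deg\omega-\dim f,\qquad \delta(0):=\infty .
\]
Thus $q/\prod_G\ell_G$ has decay $m-d-\deg q$. The next lemma controls the decay of residues; compare \cite{BFWW} for the case of the adjoint.

\begin{lemma}\label{lem:decay}
Let $\omega\ne0$ be admissible on $f$, and let $F$ be a facet of $f$.
\begin{enumerate}
\item We have $\delta(\omega_F)\ge\delta(\omega)-1$. If equality holds, then $f$ has a second facet $F'$ parallel to $F$, and $\lf\omega_{F'}=\lf\omega_F$.
\item If $\lf\omega$ has a pole along $\dir F$, then $\delta(\omega_{F''})\le\delta(\omega)$ for some facet $F''$ equal or parallel to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates $(x',t)$ with $t=\ell_F$. Let $D$ be the product of the functions defining the facets not parallel to $F$. Its restrictions to the hyperplanes $t=\mathrm{const}$ all have the same leading form, of degree $\deg D$.

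If $F$ has no parallel facet, then $\omega=N/(tD)$ for a polynomial $N$. So $\delta(\omega_F)\ge\delta(\omega)$, with equality exactly if $t\nmid\lf N$, that is, if $\lf\omega$ has a pole along $\dir F$.

Now let $F'$ be parallel to $F$, at $t=h$. Then $\omega=N/(t(h-t)D)$, and the two residues are the restrictions of $N/(hD)$ to $t=0$ and $t=h$. If $t\nmid\lf N$, both have decay $\delta(\omega)-1$, and their leading forms agree. If $t\mid\lf N$, both have decay at least $\delta(\omega)$. In the latter case a pole of $\lf\omega$ along $\dir F$ means that $\lf N=tN_1$ with $t\nmid N_1$. The parts of degree $\deg N-1$ of $N(x',h)$ and $N(x',0)$ then differ by $hN_1(x',0)\ne0$. So one of the two residues has decay exactly $\delta(\omega)$.
\end{proof}

\subsection{The canonical form}

The Wachspress coordinates of a polytope $f$ of dimension $s$ yield its \emph{canonical form}. We need the following standard facts \cite{ABL,BFWW}. For $x$ in the relative interior of $f$,
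\begin{equation}\label{eq:Omega}
\Omega_f(x)=\frac{\adj_f(x)}{\prod_F\ell_F(x)}=s!\vol(f-x)^\circ=\int e^{\langle u,x\rangle-h_f(u)}\,du,
\end{equation}
where $h_f$ is the support function and everything is computed within $\aff f$. The canonical form is additive under subdivisions and multiplicative under products. Its residue along a facet $F$ is $\Omega_F$. Simplices have constant adjoint, so the canonical form of a product of $j$ simplices of positive dimension has decay $j$.

\subsection{Restricting denominators}

A residue $\omega_f$ can be zero. Positivity provides a non-zero substitute. Let $\{p_v/q\}$ be rational GBCs on $P$. Given a maximal chain of faces from $P$ down to $f$, put $q_P=q$. When passing from a face $g$ to its facet $F$, divide $q_g$ by the highest possible power of $\ell_F$ and restrict to $\aff F$. Call the result $q_F$. We end with a polynomial $q_f\ne0$ of degree at most $\deg q$. It may depend on the chain, which will not matter.

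\begin{lemma}\label{lem:restrict}
The function $q_f/\prod_{G\not\supseteq f}\ell_G|_{\aff f}$ is admissible on $f$.
\end{lemma}

\begin{proof}
We may assume $q\ge0$ on $P$. We show by induction along the chain that $q_g=\sum_{v\in g}p_{v,g}$ for polynomials $p_{v,g}$ that are non-negative on $g$, satisfy $\sum_vp_{v,g}(v-x)=0$, and are divisible by $\prod_{G\not\ni v}\ell_G|_{\aff g}$. This implies the lemma.

For $g=P$ the claim is \eqref{eq:factor}. Let $F$ be the next face, let $t=\ell_F$, and let $t^o$ be the highest power dividing $q_g$. On $g$ we have $0\le p_{v,g}\le q_g$ and $0\le t(v)p_{v,g}\le t\,q_g$. Hence $t^o$ divides every $p_{v,g}$, and $t^{o+1}$ divides it if $v\notin F$. For $v\in F$ put $p_{v,F}=(p_{v,g}/t^o)|_{\aff F}$. The required divisibility persists, because $\ell_G|_{\aff g}$ is coprime to $t$ for $G\not\ni v$.
\end{proof}

\section{Deleting facets}\label{sec:delete}

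\subsection{The lower bound}

We begin with a version of Corollary~\ref{cor:m2d} for admissible functions.

\begin{proposition}\label{prop:max}
Let $\omega\ne0$ be admissible on $f$. Then $\delta(\omega_g)\le0$ for some face $g$. Moreover $\delta(\omega)\le\dim f$, and equality implies that $f$ is a zonotope.
\end{proposition}

\begin{proof}
Let $g$ be a minimal face with $\omega_g\ne0$. Then $\omega_g$ has no poles, so it is a polynomial and $\delta(\omega_g)\le-\dim g$. Lemma~\ref{lem:decay}(i) gives $\delta(\omega)\le\dim f-2\dim g$.

Suppose $\delta(\omega)=\dim f$. Then $g$ is a vertex. If $v$ is any vertex with $\omega_v\ne0$, then $\delta(\omega_v)=0$. So equality holds in Lemma~\ref{lem:decay}(i) at every step of every chain from $f$ to $v$. Applied to the last step, this shows that the neighbors of $v$ have the same residue as $v$. Hence all vertices have the same residue $c\ne0$, and equality holds at every step of every chain.

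On an edge of length $h$ the residue is therefore $ch/(t(h-t))$, with leading form $-ch/t^2$. By Lemma~\ref{lem:decay}(i), each edge of a $2$-face has a parallel edge of the same length in that face. So all $2$-faces are centrally symmetric, and this characterizes zonotopes \cite[Section 7.3]{Z}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:m2d}]
Apply Proposition~\ref{prop:max} to $q/\prod_G\ell_G$ with $\deg q=\deg(P)$. Conversely, zonotopes satisfy $\deg(\adj_P)=m-2d$ by \cite{BFWW}.
\end{proof}

\subsection{Subspaces in the normal fan}

Fix rational GBCs with $\deg q=k=\deg(P)$. Put $\omega=q/\prod_G\ell_G$ and $\delta_f=\delta(\omega_f)$, so that $\delta_P=\delta=m-d-k$. Let $U_f=(\dir f)^\perp$ be the span of the normal cone of $f$.

A \emph{fan subspace} is a linear subspace that is a union of cones of the normal fan of $P$. Intersections of fan subspaces are fan subspaces. Call a face $f$ \emph{critical} if every face $g$ with $\dir g\supseteq\dir f$ satisfies $\delta_g\ge\delta_f$, with strict inequality if the inclusion is strict. Observe that
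\begin{equation}\label{eq:crit}
\text{for each face $g$ there is a critical face $f$ with $U_f\subseteq U_g$ and $\delta_f\le\delta_g$.}
\end{equation}
To find it, first minimize $\delta_f$ and then maximize $\dim f$ among the faces with $U_f\subseteq U_g$.

\begin{lemma}\label{lem:belt}
If $f$ is critical, then $U_f$ is a fan subspace.
\end{lemma}

\begin{proof}
Consider the normal cones of the critical faces with direction $\dir f$. They are full-dimensional in $U_f$. Let $f_1$ be such a face. A facet of its normal cone is the normal cone of a face $g$ that has $f_1$ as a facet. We have $\delta_{f_1}\le\delta<\infty$, so $\omega_g\neq0$, and $\delta_g>\delta_{f_1}$ by criticality.

By Lemma~\ref{lem:decay}(i), $g$ has a second facet $f_2$ parallel to $f_1$ and of the same decay. It is critical as well, and its normal cone lies on the other side of the normal cone of $g$. So every facet of one of our cones is shared with another one. Hence the cones cover $U_f$.
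\end{proof}

\begin{lemma}\label{lem:indep}
If $f$ is critical, then $U_f$ contains a direct sum of $\delta-\delta_f$ non-zero fan subspaces.
\end{lemma}

\begin{proof}
We use induction on $\delta-\delta_f\ge0$, the case $0$ being trivial. If $\delta_f<\delta$, then $f\ne P$, and by Lemma~\ref{lem:belt} we can choose a minimal non-zero fan subspace $A\subseteq U_f$. The directions of the faces that have $f$ as a facet span $\RR^d$. So one of them, say $g$, has $A\not\subseteq U_g$.

By \eqref{eq:crit} and Lemma~\ref{lem:decay}(i) there is a critical face $f'$ with $U_{f'}\subseteq U_g$ and $\delta_{f'}\le\delta_g\le\delta_f+1$. Since $f$ is critical, $\delta_{f'}=\delta_f+1$. The fan subspace $A\cap U_{f'}$ is properly contained in $A$, so it is zero. Now add $A$ to the direct sum that the induction hypothesis provides in $U_{f'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
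By Proposition~\ref{prop:max} and \eqref{eq:crit}, some critical face has $\delta_f\le0$. Lemma~\ref{lem:indep} yields non-zero fan subspaces $A_1,\dots,A_\delta$ whose sum is direct. Each $A_j$ is positively spanned by the facet normals it contains. So it contains a minimal positively dependent set of facet normals, belonging to a set $I_j$ of facets. These normals have rank $|I_j|-1$, and after positive rescaling $\sum_{G\in I_j}\ell_G=1$.

Omit one facet from each $I_j$. The remaining normals of $I_1\cup\dots\cup I_\delta$ are linearly independent. Extend them to a basis by the normals of a set $I_0$ of further facets. The corresponding $d$ functions $\ell_G$ are affine coordinates. In these coordinates the $d+\delta$ facets in $I_0\cup\dots\cup I_\delta$ define $\Delta_1\times\dots\times\Delta_\delta\times\RR^{|I_0|}_{\ge0}$. There are $m-d-\delta=k$ other facets.
\end{proof}

\section{Bundles over products of simplices}\label{sec:bundle}

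\subsection{Bundles have low degree}

Let $P$ be a bundle over $B$ with fiber $Q$. The facets of $P$ that map onto $B$ correspond to the facets of $Q$. Every other facet of $P$ is the preimage of a facet of $B$. If $m'$ denotes the number of facets of $B$ whose preimage is a facet, then
\begin{equation}\label{eq:count}
m=m_Q+m'\le m_Q+m_B .
\end{equation}

\begin{proposition}\label{prop:bundle}
We have $\deg(\adj_P)\le\fib(P)$.
\end{proposition}

\begin{proof}
Let $B$ be a product of simplices. Choose coordinates $(y,x)$ in which the bundle map is $(y,x)\mapsto y$, and let $Q$ be the fiber over an interior point $y_0$. Let $x_i$ be a vertex of $Q$, with outer normal cone $N_i$.

The point $(y_0,x_i)$ lies in the relative interior of a face $f_i$ of $P$. This face maps onto $B$ and meets the fiber only in that point. So it is the graph of an affine map $\sigma_i$ on $B$. For $u\in N_i$, linear programming duality gives a functional $(\eta_0,u)$ that is maximized over $P$ at $(y_0,x_i)$, and hence on all of $f_i$. Thus $\sigma_i(y)$ maximizes $u$ on the fiber over every $y\in B$, and
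\[
h_P(\eta,u)=\max_{y\in B}\big(\langle\eta,y\rangle+\langle u,\sigma_i(y)\rangle\big)\quad\text{for all $\eta$ and all }u\in N_i .
\]
Integrating over $\eta$ first in \eqref{eq:Omega} gives
\[
\Omega_P(y,x)=\Omega_B(y)\sum_i\int_{N_i}e^{\langle u,\,x-\sigma_i(y)\rangle}\,du .
\]
Triangulating $N_i$ shows that each integral is a rational function of degree at most $-\dim Q$. Since $\deg\Omega_B=-m_B$, we get $\deg(\adj_P)\le m-m_B-\dim Q$. Now use \eqref{eq:count}.
\end{proof}

\subsection{Faces and the simplex factors}

Let $\deg(P)=k$, and fix rational GBCs with $\deg q=k$. By Theorem~\ref{thm:delete} we may write
\[
P=\{x\in\Pi\mid z(x)\in\RR^k_{\ge0}\},\qquad \Pi=\Delta_1\times\dots\times\Delta_\delta\times\RR^n_{\ge0},
\]
where $z\colon\RR^d\to\RR^k$ is affine and all these inequalities define distinct facets of $P$. For a set $J$ of indices, let $\phi_J$ be the projection onto $B_J=\prod_{j\in J}\Delta_j$. For a face $f$ of $P$, let $\Delta_j(f)$ be the smallest face of $\Delta_j$ containing the image of $f$.

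The next proof uses that a monomial of top degree survives when the other variables are fixed. This idea is familiar from the Combinatorial Nullstellensatz \cite{Al} and from an argument of Nisan and Smolensky for Boolean functions (see \cite{BdW}).

\begin{lemma}\label{lem:onto}
For each face $f$ there is a set $M_f$ of at most $2k$ indices such that $f$ projects onto $\prod_{j\notin M_f}\Delta_j(f)$.
\end{lemma}

\begin{proof}
The face $f$ has codimension at most $k$ in the smallest face of $\Pi$ that contains it. So after discarding at most $k$ indices, $\aff f$ projects onto the product of the remaining spaces $\aff\Delta_j(f)$. Choose coordinates on these spaces and extend them to coordinates on $\aff f$. A monomial of top degree in $q_f$ involves at most $k$ of these spaces. Discard their indices as well.

Let $y^*$ be a vertex of the product of the remaining $\Delta_j(f)$. The polynomial $q_f$ does not vanish identically on the preimage of $y^*$ in $\aff f$. This preimage is cut out by functions $\ell_G$ with $G\not\supseteq f$. By Lemmas~\ref{lem:restrict} and \ref{lem:adm}(iii) it meets $f$. The claim follows by convexity.
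\end{proof}

\begin{lemma}\label{lem:touch}
Let $g$ be a possibly empty face, and let $f$ be maximal among the faces disjoint from $g$. Then $L_f=\{j\mid\Delta_j(f)\ne\Delta_j\}$ has at most $3k+1$ elements.
\end{lemma}

\begin{proof}
If $g=\varnothing$, then $f=P$ and $L_f=\varnothing$. Otherwise place the origin in $f$, and let $\pi$ be the quotient map by $\dir f$. The cone $K$ generated by $\pi(P)$ is pointed. Its extreme rays come from the faces that have $f$ as a facet. By maximality of $f$, the polytope $\pi(g)$ meets every extreme ray, and $0\notin\pi(g)$.

The linear functions $\lambda$ with $\lambda\ge1$ on $\pi(g)$ therefore form a non-empty polyhedron without lines. Let $\lambda$ be one of its vertices, and let $h$ be the face of $g$ on which $\lambda\circ\pi=1$. Then $\pi(h)$ spans the quotient space.

For $j\in L_f$, let $s_j$ be the sum of those barycentric coordinates of $\Delta_j$ that vanish on $f$. It is a non-zero linear function on the quotient. We have $s_j\le1\le\lambda$ on $\pi(g)$, and hence $s_j\le\lambda$ on $K$. Since $s_j$ is not zero on $h$, some vertex of $\Delta_j(h)$ has $s_j=1$. By Lemma~\ref{lem:onto}, there is a point of $h$ with $s_j=1=\lambda$ for all $j\in L_f\setminus M_h$ simultaneously.

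So the face of $K$ defined by these equations $s_j=\lambda$ contains an extreme ray, and $\lambda$ is positive on it. Let $f'\supset f$ be the corresponding face of $P$. For each $j\in L_f\setminus M_h$, some facet coming from $\Delta_j$ contains $f$ but not $f'$. The defining functions of these facets are proportional on $\aff f'$. By Lemmas~\ref{lem:restrict} and \ref{lem:adm}(i), the product of all but one of them divides $q_{f'}$. Thus $|L_f\setminus M_h|\le k+1$.
\end{proof}

\subsection{The quadratic bound}

We now remove the factors on which $z$ varies most. To select them we use bases of maximal volume, as for Auerbach bases or barycentric spanners \cite{AK}.

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
In view of Proposition~\ref{prop:bundle} and Example~\ref{ex:quad}, it remains to show $\fib(P)\le5k^2+4k$.

\emph{Step 1: choosing the base.} The \emph{edge vectors} of an index $j$ are the images of the edges of $\Delta_j$ under the linear part of $z$. For a linear function $w$ on $\RR^k$, let $\wid_w(j)$ be the maximum of $|w(a)|$ over the edge vectors $a$ of $j$. This is the amount by which $w\circ z$ varies along $\Delta_j$.

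Consider linearly independent families of edge vectors that belong to distinct indices. Choose one of maximal size and, subject to that, spanning a parallelotope of maximal volume. Its at most $k$ indices form the first \emph{block}. By Cramer's rule, every edge vector of another index is a combination of the chosen vectors with coefficients in $[-1,1]$.

Remove the block and repeat, until there are $5k+3$ blocks, some possibly empty. Let $J$ be the set of remaining indices. For every block $S$, every $j\in J$ and every $w$,
\begin{equation}\label{eq:block}
\wid_w(j)\le\sum_{l\in S}\wid_w(l).
\end{equation}
We claim that $\phi_J$ makes $P$ a bundle over $B_J$. All facets of $B_J$ pull back to facets of $P$, so \eqref{eq:count} then gives
\[
\fib(P)\le m-d-|J|\le k+k(5k+3).
\]

\emph{Step 2: reduction to edges.} It suffices to show that $\phi_{J_0}(e)$ is a face of $B_{J_0}$ for every edge $e$ of $P$ and every $J_0\subseteq J$ with $|J_0|\le2$. Indeed, $\phi_J$ then maps each edge to a vertex or an edge of $B_J$. For any face $f$, the tangent cone of $\phi_J(f)$ at any of its vertices is thus generated by edges of $B_J$ that lie in $\phi_J(f)$. Since $B_J$ is simple, $\phi_J(f)$ is full-dimensional in a face $B'$ of $B_J$ and contains all edges of $B'$ at each of its own vertices. The graph of $B'$ is connected, so $\phi_J(f)=B'$. In particular $\phi_J(P)=B_J$.

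\emph{Step 3: the images of edges.} Suppose that $\phi_{J_0}(e)$ is not a face. Then it misses a vertex $y^*$ of $\prod_{j\in J_0}\Delta_j(e)$. The possibly empty face $g=P\cap\phi_{J_0}^{-1}(y^*)$ is disjoint from $e$. Let $f\supseteq e$ be maximal among the faces disjoint from $g$. By Lemmas~\ref{lem:onto} and \ref{lem:touch}, $|L_f\cup M_f|\le5k+1$. So two blocks $S,S'$ avoid $L_f\cup M_f$, and $f$ projects onto $B_{S\cup S'}$.

Let $R$ and $R'$ be the smallest faces of $\Pi$ and $\RR^k_{\ge0}$ that contain $f$ and $z(f)$, respectively. Then $f=R\cap z^{-1}(R')$. The polyhedron $R^*=R\cap\phi_{J_0}^{-1}(y^*)$ is non-empty, and $z(R^*)$ is disjoint from $R'$ because $f\cap g=\varnothing$. Hence there is a linear function $w$ that is strictly larger on $z(R^*)$ than on $R'$.

Choose $x\in f$ whose components in $\Delta_l$, for $l\in S\cup S'$, maximize $w\circ z$. Replace these components by minimizing ones, and replace the $J_0$-components by $y^*$. This gives a point $x'\in R^*$. By \eqref{eq:block},
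\[
0<w(z(x'))-w(z(x))\le\sum_{j\in J_0}\wid_w(j)-\sum_{l\in S\cup S'}\wid_w(l)\le0,
\]
a contradiction.
\end{proof}

\subsection{Degree one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
A polytope of type (i) is a bundle over $B$ whose fiber is a simplex, so $\deg(\adj_P)\le1$ by Proposition~\ref{prop:bundle}. For type (ii) we have $\deg(\adj_P)=\deg(\adj_Q)\le1$.

Conversely, polytopes of degree zero are of type (i) with $n=0$. Let $\deg(P)=1$. By Theorem~\ref{thm:delete}, $P$ is cut out of $B\times\RR^n_{\ge0}$ by one inequality $\sum_ic_ix_i\le\lambda(y)$. Boundedness forces $c_i>0$, so we may assume $c_i=1$. If $\lambda\ge0$ on $B$, then $P$ is of type (i). Assume therefore that $\lambda$ takes both signs on $B$.

Call a product of two edges from different factors, regarded as a face of $B$, a \emph{square}. We claim that if $\lambda$ takes both signs on a square $S$, then it is constant along one side of $S$. The polygon $f=\{(y,0)\mid y\in S,\ \lambda(y)\ge0\}$ is a face of $P$, and exactly five functions $\ell_G$ are non-constant on it. Lemma~\ref{lem:restrict} gives a non-zero admissible function on $f$ of degree at most $1-5$, that is, of decay at least $2$. By Proposition~\ref{prop:max}, $f$ is centrally symmetric. Its edge on $\{\lambda=0\}$ is therefore parallel to another of its edges, which lies on a side of $S$. This proves the claim.

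Choose vertices $y^+,y^-$ of $B$ with $\lambda(y^+)>0>\lambda(y^-)$ that differ in as few factors as possible. Suppose that they differ in at least two. By minimality, changing one such component of $y^+$ to that of $y^-$ gives a zero of $\lambda$. Changing two of them then gives the value $-\lambda(y^+)$. The resulting square contradicts the claim.

So $y^+y^-$ is an edge, say in the factor $\Delta_1$. Applying the claim to the squares containing this edge shows that $\lambda$ does not depend on the other factors. These factors split off. What remains is cut out of $\Delta_1\times\RR^n_{\ge0}$ by one inequality, so $P$ is of type (ii).
\end{proof}

\section{The degree of the adjoint}\label{sec:adj}

To prove Theorem~\ref{thm:two} we construct a flag of faces along which the canonical form decays slowly. We then find a monomial of large degree in an arbitrary denominator by following this flag back up.

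\subsection{Poles of the leading form}

\begin{lemma}\label{lem:dep}
If $\delta(\Omega_f)<\dim f$, then the linear forms defining the polar hyperplanes of $\lf\Omega_f$ are linearly dependent.
\end{lemma}

\begin{proof}
In any linear coordinate system, $\Omega_f$ has degree at most $-2$ in each single coordinate. For a simplex this holds because at least two facet functions involve that coordinate, and the general case follows by triangulating. The same is true for $\lf\Omega_f$. Indeed, passing to leading forms does not raise the degree of the numerator in any coordinate, and it preserves that of the denominator, which is a product of affine functions.

If the polar forms were independent, we could include them among the coordinates. Then $\lf\Omega_f$ would be a Laurent polynomial with all exponents at most $-2$. Hence $\delta(\Omega_f)\ge\dim f$.
\end{proof}

Given a face $f$, consider the facets $G$ of $P$ for which $\ell_G$ is non-constant on $f$. Group them into \emph{$f$-classes} according to the direction of the hyperplane $\{\ell_G=0\}$ in $\aff f$. The members of a class $C$ cut out $\varepsilon_f(C)\in\{0,1,2\}$ facets of $f$. Let $g_{f,C}$ be the product of the $\ell_G|_{\aff f}$ over $G\in C$, with one defining factor omitted for each of these facets. By Lemmas~\ref{lem:restrict} and \ref{lem:adm}(i),
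\begin{equation}\label{eq:g}
\prod_Cg_{f,C}\ \text{ divides }\ q_f,\qquad \deg g_{f,C}=|C|-\varepsilon_f(C).
\end{equation}
An $f$-class is \emph{polar} if $\lf\Omega_f$ has a pole along its direction. Polar classes have $\varepsilon_f(C)\ge1$. If $\varepsilon_f(C)=2$, let $\tau_C\colon f\to[0,1]$ be an affine function that equals $0$ and $1$ on the two facets.

\subsection{A flag of faces}

Put $\delta_0=\delta(\Omega_P)=m-d-\deg(\adj_P)$. We construct faces $P=f_d\supset\dots\supset f_0$ with $\dim f_s=s$. Along the way we assign to each set of facets of $P$ a \emph{load} in $[0,1]$, initially $0$. The loads are raised in the manner of a primal--dual covering algorithm \cite{BE}.

Suppose that $s>\delta_0$ and that $f_s$ has been found with $\delta(\Omega_{f_s})\le\delta_0$. We select a polar $f_s$-class $C_s$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If some polar class has $\varepsilon_{f_s}(C)=1$, select it.
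\item Otherwise, Lemma~\ref{lem:dep} gives a non-trivial relation
\begin{equation}\label{eq:rel}
\sum_{C\text{ polar}}w_{s,C}\,\tau_C=\mathrm{const}\quad\text{on }f_s .
\end{equation}
Add $|w_{s,C}|$ to the load of each polar class $C$. Here the relation is scaled, possibly by zero, so that no load exceeds $1$ and some polar class ends up with load exactly $1$. Select such a class.
\end{enumerate}
By Lemma~\ref{lem:decay}(ii), some member of $C_s$ cuts out a facet $f_{s-1}$ of $f_s$ with $\delta(\Omega_{f_{s-1}})\le\delta_0$. For $s\le\delta_0$, let $f_{s-1}$ be any facet of $f_s$, and let $C_s$ be its class.

In all cases $C_s$ consists of the facets $G$ for which $\ell_G$ is constant on $f_{s-1}$ but not on $f_s$. So $C_1,\dots,C_d$ partition the facets of $P$, and
\begin{equation}\label{eq:sum}
\sum_s(|C_s|-1)=m-d .
\end{equation}
Each $f_{s-1}$-class is a union of $f_s$-classes. Hence any two classes that occur are nested or disjoint, and each lies in some $C_s$. A class with positive load has at least two elements. A family of subsets of size at least two of an $n$-set, any two of them nested or disjoint, has at most $n-1$ members. Therefore
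\begin{equation}\label{eq:laminar}
\parbox{0.8\textwidth}{at most $|C_s|-1$ subsets of $C_s$ have positive load, and if $|C_s|\ge2$, then at most $|C_s|-2$ proper subsets do.}
\end{equation}

\subsection{Maximal monomials}

A monomial occurring in a polynomial is \emph{maximal} if it divides no other monomial that occurs. As in \cite{La}, we use that a polynomial stays non-zero when values are substituted for variables absent from one of its maximal monomials. We also use the following fact. If $g$ is a polynomial of degree $e$ in a single variable $y$, then the maximal monomials of $gq'$ are those of $q'$ multiplied by $y^e$. To see this, expand $q'$ in the other variables, with coefficients in $\RR[y]$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The second assertion is Example~\ref{ex:ratio}. For the first, take rational GBCs with $\deg q=k=\deg(P)$, and let $q_s=q_{f_s}$ be computed along our flag. Choose $G_s\in C_s$ containing $f_{s-1}$, and put $y_s=\ell_{G_s}$. Then $y_1,\dots,y_s$ are coordinates on $\aff f_s$. Up to a constant, $q_{s-1}$ is the lowest non-zero coefficient of $q_s$ as a polynomial in $y_s$.

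\emph{Step 1: a chain of monomials.} We choose maximal monomials $\mm_s$ of $q_s$ with $1=\mm_0\mid\mm_1\mid\dots\mid\mm_d$. Given $\mm_{s-1}$, its coefficient in $q_s$ is a non-zero polynomial in $y_s$. By \eqref{eq:g} it is divisible by $g_{f_s,C_s}\in\RR[y_s]$. So we can take $\mm_s$ divisible by $\mm_{s-1}\,y_s^{|C_s|-\varepsilon_{f_s}(C_s)}$.

Write $\mm_d=\prod_sy_s^{a_s}$. Then $a_s\ge|C_s|-2$. Call $s$ and $C_s$ \emph{tight} if equality holds, and let $t$ be the number of tight indices. By \eqref{eq:sum},
\begin{equation}\label{eq:k}
k\ge\sum_sa_s\ge m-d-t .
\end{equation}
A tight index $s$ has $\varepsilon_{f_s}(C_s)=2$. If also $s>\delta_0$, then $C_s$ was selected by rule (b) and has load $1$. So the tight classes carry a total load of at least $t-\delta_0$.

\emph{Step 2: tight classes carry at most half of the load.} Consider a step $s$ at which rule (b) was used. Let $T$ be the set of tight indices $j$ for which $C_j$ is a polar $f_s$-class. For $j\in T$ we have $j\le s$ and $\mm_j\mid\mm_s\mid\mm_d$. So the exponent of $y_j$ in $\mm_s$ is exactly $|C_j|-2$. This is also the degree of $g_{f_s,C_j}$, which is a polynomial in $y_j$ alone. Consequently
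\[
q'=q_s\Big/\prod_{j\in T}g_{f_s,C_j}
\]
has a maximal monomial involving no $y_j$ with $j\in T$.

Prescribe a value $0$ or $1$ for each $\tau_{C_j}$ with $j\in T$. This fixes the variables $y_j$, $j\in T$, so it defines an affine subspace on which $q'$ is not identically zero. By Lemma~\ref{lem:restrict}, $q'$ is a polynomial of the kind considered in Lemma~\ref{lem:adm}(iii). Hence this subspace meets $f_s$.

It follows that $\sum_{j\in T}w_{s,C_j}\tau_{C_j}$ varies on $f_s$ over an interval of length $\sum_{j\in T}|w_{s,C_j}|$. The remaining terms of \eqref{eq:rel} have to compensate, and so
\[
\sum_{C\text{ tight}}|w_{s,C}|\le\sum_{C\text{ not tight}}|w_{s,C}|,
\]
where both sums run over the polar $f_s$-classes.

\emph{Step 3: counting.} Sum the last inequality over $s$. By Step 1, \eqref{eq:laminar} and \eqref{eq:sum},
\[
t-\delta_0\le\sum_{s\text{ tight}}(|C_s|-2)+\sum_{s\text{ not tight}}(|C_s|-1)=m-d-t .
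\]
Together with \eqref{eq:k} this gives
\[
2k\ge2(m-d)-2t\ge m-d-\delta_0=\deg(\adj_P).\qedhere
\]
\end{proof}

\begin{question}
Does $\deg(\adj_P)\le\frac32\deg(P)$ hold for all polytopes?
\end{question}

\appendix

\section{Examples}\label{sec:ex}

\begin{example}[$k$ deletions are needed]\label{ex:sharp}
Let $P$ be a product of $k$ quadrangles, none of them a parallelogram. Then $m=4k$, $d=2k$ and $\deg(P)\le\deg(\adj_P)\le k$. Suppose that deleting $j$ facets leaves a product of $s$ simplices and some rays. Counting facets gives $4k-j=2k+s$.

Each simplex yields a minimal positively dependent set of facet normals, and the spans of these sets are independent. Each such set belongs to a single quadrangle. Two sets in the same quadrangle would make it a parallelogram. So $s\le k$ and $j\ge k$. In particular $\deg(P)=k$ by Theorem~\ref{thm:delete}.
\end{example}

\begin{example}[the fiber can be quadratically large]\label{ex:quad}
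This example is modeled on the Boolean address function. Let $c\ge2$ and $n\ge1$, let $\Delta\subset\RR^c$ be the standard $(c-1)$-simplex, and put
\[
P=\Big\{(t,x)\in\Delta\times[0,1]^{c\times n}\ \Big|\ 1-t_s+\sum_{i=1}^nx_{si}\ge\tfrac13\ \text{ for }s=1,\dots,c\Big\}.
\]
All inequalities define facets, so $m-d=cn+c+1$. The $c$ pieces cut off are disjoint, and each is a product of a simplex and $(c-1)n$ segments. By additivity, $\delta(\Omega_P)\ge(c-1)n+1$. Hence $\deg(P)\le\deg(\adj_P)\le c+n$.

Write $P$ as a bundle over a product of simplices $B$. Let $s'$ be the number of factors of $B$ all of whose facets pull back to facets of $P$. Then $m'\le\dim B+s'$ in \eqref{eq:count}, so $m_Q-\dim Q\ge m-d-s'$.

These $s'$ factors yield disjoint minimal positively dependent sets of facet normals. At most $c$ of the sets involve a cutting inequality. Any other one comes from $\Delta$ or from a pair $0\le x_{si}\le1$. Such a pair is impossible, since $P$ has a vertex with $x_{si}=1/3$ and vertices must map to vertices. Thus $s'\le c+1$ and $\fib(P)\ge cn$. For Theorem~\ref{thm:bundle} take $c=\lceil k/2\rceil$ and $n=\lfloor k/2\rfloor$.
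\end{example}

The last example needs a supply of denominators. For a simple polytope put $W_v=\prod_{G\not\ni v}\ell_G$. The Wachspress coordinates are then $\kappa_vW_v/\adj_P$, where $\kappa_v>0$ is the absolute determinant of the linear parts of the $\ell_G$ with $G\ni v$ \cite{War}.

\begin{lemma}\label{lem:supply}
If $P$ is simple and all $c_v>0$, then $q=\sum_vc_vW_v$ is the denominator of rational GBCs on $P$.
\end{lemma}

\begin{proof}
Let $v$ have neighbors $v_1,\dots,v_d$, and let $G_i$ be the facet containing $v$ but not $v_i$. With $t_i=\ell_{G_i}/\ell_{G_i}(v_i)$ we have $x=(1-\sum_it_i)v+\sum_it_iv_i$, and $W_{v_i}$ divides $t_iW_v$. Multiply by $c_vW_v$ and sum over $v$. This gives polynomials $h_v$ with $\sum_vh_vW_v=q$ and $\sum_vh_vW_v\,v=qx$.

For every polynomial $g$, the same two identities hold for
\[
\tilde h_v=(1-g\adj_P)\,h_v+g\,q\,\kappa_v .
\]
Both $q$ and $\adj_P$ are positive on all of $P$. By the Weierstrass theorem we can take $g$ uniformly close to $1/\adj_P$ on $P$. Then all $\tilde h_v$ are positive on $P$, and the functions $\tilde h_vW_v/q$ are GBCs.
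\end{proof}

\begin{example}[the ratio approaches $3/2$]\label{ex:ratio}
Let $b$ be odd and $n=3b+1$. Let $w\in\RR^n$ have $2b+1$ entries equal to $1$ and $b$ entries equal to $2$. Put $\tau=2b+\frac12$ and
\[
P=\{y\in[0,1]^n\mid\langle w,y\rangle=\tau\}.
\]
This polytope is simple, and its $2n$ facets are defined by the functions $y_l$ and $1-y_l$. We show that
\[
\deg(P)\le2b+3,\qquad\deg(\adj_P)=3b+1 .
\]
Each vertex $v$ has exactly one fractional coordinate $i$, and
\[
W_v=y_i(1-y_i)\prod_{l\ne i}y_l^{v_l}(1-y_l)^{1-v_l},
\]
a product of $3b+2$ factors.

\emph{A denominator of low degree.} Suppose that $\beta$ of the coordinates of weight $2$ vanish at $v$. The equation $\langle w,v\rangle=\tau$ shows that at least $2\beta$ coordinates of weight $1$ are equal to $1$. By the symmetry $y\mapsto\mathbf 1-y$, the same holds with the values $0$ and $1$ exchanged. So we find $b-1$ disjoint triples $(l,l',j)$ of coordinates with weights $(1,1,2)$ on which $v$ reads $(1,1,0)$ or $(0,0,1)$.

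Switching between these two patterns in any of the triples produces $2^{b-1}$ vertices $v'$, including $v$. In the sum of their $W_{v'}$, each triple contributes the factor
\[
y_ly_{l'}(1-y_j)+(1-y_l)(1-y_{l'})y_j,
\]
which has degree $2$. So this sum has degree at most $(3b+2)-(b-1)=2b+3$. Add these sums over all $v$ and apply Lemma~\ref{lem:supply}.

\emph{The adjoint.} Up to a common factor, $\kappa_v$ is the weight $w_i$ of the fractional coordinate. For $y\in P$, let $X\in\{0,1\}^n$ have independent entries with means $y_l$, and put $\psi(s)=\max(s-\tau,0)$. Then
\[
\mathbb E\,\psi(\langle w,X\rangle)=\sum_iw_i\,\mathbb E\big[(X_i-y_i)\mathbf 1_{\langle w,X\rangle>\tau}\big]=\sum_v w_{i(v)}W_v ,
\]
where $i(v)$ is the fractional coordinate of $v$. So the adjoint is, up to a constant, the restriction to $\aff P$ of the multilinear polynomial on the left. It has degree $n$ provided that the coefficient of $y_1\cdots y_n$ is non-zero.

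Up to sign, this coefficient is $\sum_X(-1)^{|X|}\psi(\langle w,X\rangle)$. We have
\[
\sum_X(-1)^{|X|}\zeta^{\langle w,X\rangle}=(1-\zeta)^{2b+1}(1-\zeta^2)^b .
\]
The second difference $\psi(j)-2\psi(j+1)+\psi(j+2)$ equals $\frac12$ for $j\in\{2b-1,2b\}$ and vanishes for all other integers $j$. Hence our sum is half the coefficient of $\zeta^{2b}$ in $(1-\zeta)^{3b-1}(1+\zeta)^{b+1}$. Both exponents are even. So this coefficient is, up to sign, the mean of $|1-\zeta|^{3b-1}|1+\zeta|^{b+1}$ over the unit circle, which is positive.
\end{example}

\end{document}
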